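\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[british]{babel}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newenvironment{tfae}
{\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}
{\end{enumerate}}

\newcommand{\defn}{\textbf}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Top}{\mathsf{Top}}
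\newcommand{\Pt}{\mathsf{Pt}}
\newcommand{\Coalg}{\mathsf{Coalg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Internal groups amongst internal monoids]{Characterising internal groups\\ amongst internal monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Montoli, Rodelo and Van der Linden characterised groups amongst
monoids by means of points. We ask whether their theorem holds for an
internal monoid $M$ in a finitely complete category $\C$. We prove that
the conditions
\begin{tfae}
\item $M$ is an internal group;
\item $M$ is a \emph{protomodular object} of $\Mon(\C)$;
\item $M$ is a \emph{weakly protomodular object} of $\Mon(\C)$;
\item $M$ is a \emph{Mal'tsev object} of $\Mon(\C)$
\end{tfae}
are equivalent when $\C$ is any variety of algebras, any regular
extensive category, the category of topological spaces, or the category
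of cocommutative coalgebras over an arbitrary field. In a variety, they
already hold when every split epimorphism onto $M$ with trivial kernel is
an isomorphism. If $M$ is commutative, no hypothesis on $\C$ is needed.

Without commutativity, the unconditional statement is false: we construct
a regular category in which all internal monoids are protomodular
objects, while only the trivial one is a group.
\end{abstract}

\maketitle

\section{Introduction}
The concept of a \emph{protomodular object} was introduced by Montoli,
Rodelo and Van der Linden~\cite{MRV}, together with that of a
\emph{Mal'tsev object}, in answer to a question of Bourn: can groups be
told apart from other monoids by looking only at the category of monoids?
Their main result~\cite[Theorem~7.7]{MRV} says that in this category both
concepts single out the groups. Garc\'ia-Mart\'inez~\cite{GM} then showed
that a monoid is a group as soon as it is \emph{weakly protomodular},
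which means that all points over it are strong. In other unital categories
this condition can be strictly weaker than protomodularity~\cite{GMRV}.

None of these definitions mentions elements. It is thus natural to test
them on topological monoids, on sheaves of monoids, or on cocommutative
bialgebras. These are all instances of the category $\Mon(\C)$ of internal
monoids in a finitely complete category $\C$.

\subsection*{Beyond sets: internal monoids}
One implication is known in complete generality.
Garc\'ia-Mart\'inez and Van der Linden~\cite[Theorem~2.4]{GV} proved, via
the Yoneda embedding, that an internal group is always a protomodular
object of $\Mon(\C)$. As they point out, this method does not give the
converse, whose known proofs use coproducts of monoids. By a reduction to
the case of sets, they did show that a weakly protomodular cocommutative
bialgebra over an \emph{algebraically closed} field is a Hopf
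algebra~\cite[Theorem~3.5]{GV}. Related characterisations hold inside the
categories of preordered groups~\cite{CMM} and of $V$-groups~\cite{CM},
whose objects have inverses from the outset.

Let us say that $\C$ \defn{recognises groups} if the four conditions in
the abstract are equivalent for each monoid $M$ in $\C$. The statement one
would hope for is that every finitely complete category recognises
groups. We disprove it, and we prove it for the classes of categories
listed in Table~\ref{overview}.

\begin{table}[h!]
\caption{Which categories recognise groups?}\label{overview}
\begin{tabular}{lll}
\toprule
base category $\C$ & answer & reference\\
\midrule
any variety, possibly many-sorted & yes & Theorem~\ref{thm variety}\\
any regular extensive category & yes & Theorem~\ref{thm regular}\\
cocommutative coalgebras over any field & yes & Theorem~\ref{thm Hopf}\\
topological spaces & yes & Theorem~\ref{thm Top}\\
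an arbitrary regular category & no & Theorem~\ref{thm counter}\\
\bottomrule
\end{tabular}
\end{table}

Each of the first two lines contains the theorems of~\cite{MRV}
and~\cite{GM} as the case $\C=\Set$. The third removes the hypothesis on
the field from~\cite{GV} and adds the Mal'tsev condition to the
characterisation given there. The first line also comes with weaker
hypotheses on $M$, so that it sharpens those theorems in $\Set$ itself.
For instance,
\begin{center}
a monoid is a group if and only if every split epimorphism\\
onto it with trivial kernel is an isomorphism.
\end{center}

We do not obtain a necessary and sufficient condition on $\C$. In
particular, we leave open whether Barr exactness alone or extensivity
alone suffices, and whether the field in Theorem~\ref{thm Hopf} may be
replaced by a commutative ring.

\subsection*{Structure of the text}
Section~\ref{sec points} recalls the definitions and settles the
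commutative case. Section~\ref{sec varieties} deals with varieties.
Section~\ref{sec extensive} develops a method for extensive categories,
which is applied there to regular categories and to bialgebras, and in
Section~\ref{sec Top} to topological monoids. The counterexample occupies
Section~\ref{sec counter}.

\section{Points of internal monoids}\label{sec points}
Throughout, $\C$ is a finitely complete category. Then $\Mon(\C)$ is
pointed and finitely complete, and its finite limits and monomorphisms are
those of $\C$. We describe finite limits and the morphisms between them
using generalised elements. Given a monoid $M$, we put
\[
U(M)=\{(x,y)\in M\times M\mid xy=1=yx\}.
\]
The first projection $u\colon U(M)\to M$ is a monomorphism, and it is an
isomorphism exactly when $M$ is an internal group.

\subsection{Protomodular objects and Mal'tsev objects}
Two morphisms with a common codomain are \defn{jointly strongly
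epimorphic} if no proper subobject contains both. Since equalisers exist,
they are then jointly epimorphic. A \defn{point} over $M$ consists of
morphisms $f\colon A\to M$ and $s\colon M\to A$ in $\Mon(\C)$ with
$fs=1_M$. It is \defn{strong} if $\ker(f)$ and $s$ are jointly strongly
epimorphic in $\Mon(\C)$, and \defn{stably strong} if each of its
pullbacks is strong. Two points $(A,f,s)$ and $(A',f',s')$ over $M$ induce
\[
i_1=\langle 1_A,s'f\rangle\colon A\to A\times_MA',\qquad
i_2=\langle sf',1_{A'}\rangle\colon A'\to A\times_MA'.
\]
The object $M$ is \defn{protomodular} if all points over it are stably
strong, and \defn{weakly protomodular} if they are all strong. It is a
\defn{Mal'tsev object} if $i_1$ and $i_2$ are always jointly strongly
epimorphic, that is, if $\Pt_M(\Mon(\C))$ is unital.

Internal groups are protomodular objects~\cite[Theorem~2.4]{GV}.
Protomodular objects are weakly protomodular by definition, and they are
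Mal'tsev objects by~\cite[Proposition~7.2]{MRV}. So $\C$ recognises groups
if and only if \emph{every monoid in $\C$ which is weakly protomodular or
Mal'tsev is a group}.

\begin{proposition}\label{prop commutative}
Let $M$ be a commutative monoid in any finitely complete category~$\C$. If
$M$ is a weakly protomodular object or a Mal'tsev object of $\Mon(\C)$,
then it is an internal group.
\end{proposition}
\begin{proof}
We use additive notation. Consider the points
\[
A=\{(x,y,y')\mid x+y=x+y'\}\qquad\text{and}\qquad B=M\times M
\]
over $M$ given by the first projections, with sections $x\mapsto(x,0,0)$
and $x\mapsto(x,x)$.

Let $M$ be weakly protomodular. The submonoid of $A$ defined by $y=y'$
contains the kernel and the section, so $M$ is cancellative. Then
$(x,w)\mapsto(x,x+w)$ is a monomorphism into $B$. It contains the kernel
and the section, so it is an isomorphism. The preimage of $(x,0)$ provides
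an inverse for $x$.

Let $M$ be a Mal'tsev object. In $A\times_MB=\{(x,y,y',c)\mid x+y=x+y'\}$,
the submonoid defined by $c+y=c+y'$ contains $i_1$ and $i_2$, so it is
everything. Putting $c=0$ we see that $M$ is cancellative. Hence the
projection from $\{(x,c,c',w)\mid x+w=c+c'\}$ to
$B\times_MB=\{(x,c,c')\}$ is a monomorphism. It contains
$i_1(x,c)=(x,c,x)$ and $i_2(x,c')=(x,x,c')$, so it is an isomorphism. The
preimage of $(x,0,0)$ provides an inverse for $x$.
\end{proof}

\section{Monoids in a variety}\label{sec varieties}
The aim of this section is to prove that varieties recognise groups. Over
each monoid which is not a group we construct a single point that violates
all the conditions at once.

\begin{definition}
A \defn{meet point} over $M$ is a point $(A,f,s)$ with trivial kernel,
together with a morphism of monoids $\wedge\colon A\times_MA\to A$ such
that
\[
\wedge\langle 1_A,1_A\rangle=1_A\qquad\text{and}\qquad
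\wedge i_1=sf=\wedge i_2 .
\]
It is \defn{proper} if $f$ is not an isomorphism.
\end{definition}

For a proper meet point, $i_1$ and $i_2$ are not jointly epimorphic.
Indeed, $\wedge$ and $sf\pi_1$ agree on $i_1$ and on $i_2$, but not on the
diagonal.

\subsection{The case of sets}\label{sets}
Let $N$ be an ordinary monoid and $R$ its set of right invertible
elements. Note that $vn\in R$ implies $v\in R$. For $n\in N$ and
$X\subseteq N$ we put
\[
n\cdot X=\{v\in N\mid vn\in X\},\qquad
\delta(n)=\{v\in R\mid vn\notin R\}.
\]
The first formula is a left action of $N$ on its power set, which
preserves unions and intersections. We have $\delta(1)=\varnothing$.
Distinguishing whether or not $vn\in R$, we find that
\begin{equation}\label{cocycle}
\delta(nn')\text{ is the disjoint union of }\delta(n)\text{ and }
n\cdot\delta(n').
\end{equation}
Hence the pairs $(n,X)$ with $X\subseteq\delta(n)$ form a monoid under
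\[
(n,X)(n',X')=(nn',\,X\cup n\cdot X').
\]
With $f(n,X)=n$ and $s(n)=(n,\varnothing)$ this is a point over $N$ with
trivial kernel. The disjointness in~\eqref{cocycle} shows that
$(n,X)\wedge(n,Y)=(n,X\cap Y)$ is a homomorphism, so we have a meet point.
If $N$ is not a group, then some $n$ is not right invertible. Then
$1\in\delta(n)$, and the meet point is proper.

\medskip
This construction is not functorial in $N$, so it is not compatible with
additional operations. To repair this, we apply it to a well chosen
quotient. We write $\two$ for the multiplicative monoid $\{1,0\}$.

\begin{lemma}\label{lem quotient}
Let $m$ be an element of a monoid $M_0$ which is not right invertible.
There is a surjective homomorphism $\pi\colon M_0\to N$ such that $\pi(m)$
is not right invertible and, for $J=\{x\in N\mid 1\notin NxN\}$:
\begin{enumerate}
\item the submonoid $\{1\}\cup J$ is trivial or isomorphic to $\two$;
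\item the centre of $N$ is contained in $\{1\}\cup J$;
\item if $\alpha,\beta\colon M_0\to N$ are homomorphisms with commuting
images and $\pi(c)=\alpha(c)\beta(c)$ for all $c\in M_0$, then $\alpha$ or
$\beta$ takes its values in $\{1\}\cup J$.
\end{enumerate}
\end{lemma}
\begin{proof}
A subset $K\subseteq M_0$ is the kernel of a homomorphism if and only if
$1\in K$ and $xky\in K\Leftrightarrow xy\in K$ for all $k\in K$ and
$x,y\in M_0$. Indeed, such a $K$ is the class of $1$ for its syntactic
congruence, which identifies $c$ and $c'$ when
$xcy\in K\Leftrightarrow xc'y\in K$ for all $x,y$. So the union of a
non-empty chain of kernels is a kernel. Since $\{1\}$ is disjoint from
$mM_0$, Zorn's Lemma gives a maximal kernel $K$ disjoint from $mM_0$. Let
$\pi$ be the quotient by its syntactic congruence. Then $\pi(m)$ is not
right invertible.

(1) All elements of $\pi^{-1}(J)$ are syntactically equivalent, so $J$ has
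at most one element. As $J$ is an ideal, such an element is a zero.

(2) A central element outside $J$ is invertible. The group $Z$ of central
invertible elements is the kernel of $N\to N/Z$. Hence $\pi^{-1}(Z)$ is a
kernel. It contains $K$ and is disjoint from $mM_0$. By maximality,
$Z=\{1\}$.

(3) We first observe that
\begin{equation}\label{units}
y\in\alpha(M_0),\quad z\in\beta(M_0),\quad yz=1
\qquad\Longrightarrow\qquad y=z=1 .
\end{equation}
Indeed, $y$ commutes with $\beta(M_0)$. Being inverse to $z$, it also
commutes with $\alpha(M_0)$. Since $N=\alpha(M_0)\beta(M_0)$, it lies in
$Z=\{1\}$.

By~\eqref{units}, the kernels of $\alpha$ and $\beta$ contain $K$. They do
not both meet $mM_0$, since $\alpha(mc)=1=\beta(mc')$ would give
$\pi(m)\alpha(c)\beta(c')=1$. By symmetry and maximality, we may assume
that the kernel of $\alpha$ is $K$. Let $x\in\beta(M_0)\setminus J$, say
$vxw=1$. Write $v=v_1v_2$ and $w=w_1w_2$ with $v_1,w_1\in\alpha(M_0)$ and
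$v_2,w_2\in\beta(M_0)$. Then $(v_1w_1)(v_2xw_2)=1$, so $v_2xw_2=1$
by~\eqref{units}. Choose $c$ with $x=\pi(c)=\alpha(c)\beta(c)$. Now
$\alpha(c)(v_2\beta(c)w_2)=1$, so $\alpha(c)=1$, again by~\eqref{units}.
Thus $c\in K$ and $x=1$.
\end{proof}

By a \defn{variety} we mean a finitary, possibly many-sorted variety of
algebras. Up to equivalence, this is the category of finite product
preserving functors $\T\to\Set$ on a small category $\T$ with finite
products~\cite{ARV}. An internal monoid is then a finite product
preserving functor $M\colon\T\to\Mon$, and limits of such functors are
pointwise. Since homomorphisms preserve inverses, $M$ is an internal group
if and only if each $M(t)$ is a group.

\begin{proposition}\label{prop meet}
A monoid $M$ in a variety which is not an internal group admits a proper
meet point.
\end{proposition}
\begin{proof}
We construct a functor $\Theta\colon\Mon\to\Mon$ and, naturally in $L$, a
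meet point $\Theta(L)\rightleftarrows L$. We check that $\Theta$ preserves
finite products of the monoids $M(t)$, and that the meet point is proper
for one of them. Then the composite $\Theta M$ is the required point
over~$M$.

\emph{Case 1: some $M(t)$ admits a surjection $\chi$ onto $\two$.} Let
$L^\vee=\Hom(L,\two)$ with the pointwise product. The functor
$L\mapsto L^{\vee\vee}$ preserves finite products, its values are
commutative and idempotent, and evaluation $\ev\colon L\to L^{\vee\vee}$
is natural. So
\[
\Theta(L)=\{(l,\varphi)\in L\times L^{\vee\vee}\mid
\varphi\ev_l=\ev_l\}
\]
is a finite product preserving functor. It is a meet point over $L$ for
\[
f(l,\varphi)=l,\qquad s(l)=(l,\ev_l),\qquad
(l,\varphi)\wedge(l,\varphi')=(l,\varphi\varphi').
\]
If $\chi(l)=0$, then $(l,1)\neq s(l)$. Hence this point is proper for
$L=M(t)$.

\emph{Case 2: no $M(t)$ admits a surjection onto $\two$.} Some
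$M_0=M(t_0)$ contains an element $m$ which is not right invertible. Take
$\pi\colon M_0\to N$ as in Lemma~\ref{lem quotient}. By~(1), every
homomorphism $M(t)\to\{1\}\cup J$ is trivial. For a monoid $L$, put
\[
\Omega(L)=\{\rho\colon L\to N\mid \rho g=\pi\text{ for some }
g\colon M_0\to L\}.
\]
Its elements are surjective, and $N$ is non-trivial, so
$\Omega(1)=\varnothing$. Let $L_1$ and $L_2$ be of the form $M(t)$, and
let $p_1$, $p_2$ be the projections of $L_1\times L_2$. We claim that
\begin{equation}\label{Omega}
\Omega(L_1\times L_2)\text{ is the disjoint union of }\Omega(L_1)p_1
\text{ and }\Omega(L_2)p_2 .
\end{equation}
The two sets are clearly disjoint and contained in
$\Omega(L_1\times L_2)$. Conversely, suppose that
$\rho\langle g_1,g_2\rangle=\pi$, and let $\rho_i$ be the restriction of
$\rho$ to $L_i$. By~(3), one of $\rho_1g_1$ and $\rho_2g_2$ is trivial,
say the second. Then $\rho_1g_1=\pi$, so $\rho_1\in\Omega(L_1)$. As
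$\rho_1$ is surjective, the image of $\rho_2$ is central, hence trivial
by~(2). So $\rho=\rho_1p_1$, which proves~\eqref{Omega}.

Let $\Theta(L)$ consist of the pairs $(l,(X_\rho)_{\rho\in\Hom(L,N)})$
such that $l\in L$,
\[
X_\rho\subseteq\delta(\rho(l))\text{ for all }\rho,\qquad
X_\rho=\varnothing\text{ for }\rho\notin\Omega(L).
\]
Multiply the $(\rho(l),X_\rho)$ as in~\ref{sets}, and define $f$, $s$ and
$\wedge$ in the same way, for each $\rho$ separately. This is a meet point
over $L$. For $h\colon L\to L'$, put
\[
\Theta(h)\bigl(l,(X_\rho)_\rho\bigr)
=\bigl(h(l),(X_{\rho'h})_{\rho'}\bigr).
\]
This is well defined, because $\rho'h\in\Omega(L)$ implies
$\rho'\in\Omega(L')$. It makes $\Theta$ a functor and $f$, $s$, $\wedge$
natural. By~\eqref{Omega} and $\Omega(1)=\varnothing$, the functor
preserves the required products. Finally, $\pi\in\Omega(M_0)$ and
$1\in\delta(\pi(m))$, so the point is proper for $L=M_0$.
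\end{proof}

\begin{theorem}\label{thm variety}
For a monoid $M$ in a variety $\V$, the following conditions are
equivalent:
\begin{tfae}
\item $M$ is an internal group;
\item $M$ is a protomodular object of $\Mon(\V)$;
\item $M$ is a weakly protomodular object of $\Mon(\V)$;
\item $M$ is a Mal'tsev object of $\Mon(\V)$;
\item in $\Mon(\V)$, every split epimorphism onto $M$ with trivial kernel
is an isomorphism;
\item for each point $A$ over $M$, the morphisms
$i_1,i_2\colon A\to A\times_MA$ are jointly epimorphic in $\Mon(\V)$.
\end{tfae}
\end{theorem}
\begin{proof}
We know that (i) implies (ii), that (ii) implies (iii) and (iv), and that
(iv) implies (vi). If a strong point has trivial kernel, then its kernel
and its section $s$ both factor through the monomorphism $s$, which is
thus an isomorphism. So (iii) implies (v). If (i) fails, then
Proposition~\ref{prop meet} gives a proper meet point, and both (v) and
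(vi) fail.
\end{proof}

\section{Monoids in an extensive category}\label{sec extensive}
In this section $\C$ is finitely complete and \defn{extensive}: it has
finite coproducts, which are disjoint and stable under
pullback~\cite{CLW}. So products and pullbacks distribute over sums. A sum
of morphisms is a monomorphism, or an isomorphism, if and only if each
summand is.

\subsection{A test point}
The argument of~\cite{GM} uses the coproduct $\N+M$ of monoids. We replace
it by a truncation, which can be built from finite sums and products.
Let $M$ be a monoid and $Z\to M$ a morphism in $\C$, which we omit from
the notation. Put
\[
T(Z)=T_0+T_1+T_2,\qquad T_0=T_2=M,\quad T_1=M\times Z\times M .
\]
Let $f\colon T(Z)\to M$ be the identity on $T_0$ and $T_2$, and
$(a,x,b)\mapsto axb$ on $T_1$. The multiplication is that of $M$ on
$T_0\times T_0$. On $T_0\times T_1$ and $T_1\times T_0$ it is given by the
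two-sided action
\[
g(a,x,b)h=(ga,x,bh).
\]
If $i+j\geq2$, then the product of $t\in T_i$ and $t'\in T_j$ is
$f(t)f(t')\in T_2$. This is associative: when three indices add up to at
least $2$, both bracketings give $f(t)f(t')f(t'')\in T_2$, and the other
cases are the laws of an action. With the inclusion of $T_0$ as section,
$T(Z)$ is a point over $M$.

We write $T'=T(M)$, and we define
\begin{align*}
K&=\{(a,x,b)\in T_1\mid axb=1\},\\
Q&=T_1\times_MT_1'=\{(a,x,b;c,y,d)\mid axb=cyd\}.
\end{align*}
The monoid $M$ acts on both sides of $Q$, through $a$, $c$ on the left and
$b$, $d$ on the right. A subobject of $T_1$ or of $Q$ is \defn{invariant}
if the two-sided action restricts to it. Consider the morphisms into $Q$
given by
\begin{align*}
\lambda(a,x,w,y,d)&=(a,x,wyd;\;axw,y,d),\\
\mu(c,y,w,x,b)&=(cyw,x,b;\;c,y,wxb),
\end{align*}
where $x$ ranges over $Z$ and the other variables over $M$.

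\begin{lemma}\label{lem test}
\begin{enumerate}
\item If $M$ is weakly protomodular, then no proper invariant subobject of
$T_1$ contains $K$.
\item If $M$ is a Mal'tsev object, then no proper invariant subobject of
$Q$ contains both $\lambda$ and $\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $S$ be an invariant subobject containing $K$. The only products
landing in $T_1$ are the actions, so $T_0+S+T_2$ is a submonoid of $T(Z)$.
It contains the section and the kernel $1+K+1$ of $f$. Hence $S=T_1$.

(2) The monoid $T(Z)\times_MT'$ is the sum of the objects
$P_{ij}=T_i\times_MT'_j$. Here $P_{00}\cong M$ and $P_{11}=Q$, while $i_1$
and $i_2$ identify $T_1$ with $P_{10}$ and $T'_1$ with $P_{01}$. Apart
from the actions of $P_{00}$, the only products landing in $Q$ are
\begin{align*}
i_1(a,x,b)\,i_2(c,y,d)&=\lambda(a,x,bc,y,d),\\
i_2(c,y,d)\,i_1(a,x,b)&=\mu(c,y,da,x,b).
\end{align*}
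So if $S$ is invariant and contains $\lambda$ and $\mu$, then
$S+\sum_{(i,j)\neq(1,1)}P_{ij}$ is a submonoid. It contains $i_1$ and
$i_2$, which land in the summands $P_{i0}$ and $P_{0j}$. Hence $S=Q$.
\end{proof}

\begin{proposition}\label{prop factorisation}
Let $(\cE,\cM)$ be a factorisation system on $\C$ such that $\cM$ consists
of monomorphisms and $\cE$ is stable under pullbacks. If $M$ is a weakly
protomodular object or a Mal'tsev object of $\Mon(\C)$, then
$u\colon U(M)\to M$ lies in $\cE$.
\end{proposition}
\begin{proof}
We take $Z=M$ and make two remarks. First, the $\cM$-image of an
equivariant morphism is invariant. Indeed, $1_M\times e\times1_M$ is in
$\cE$ whenever $e$ is, so we may use the diagonal property. Second, $u$ is
in $\cE$ as soon as some morphism of $\cE$ factors through it. Indeed, the
$\cM$-part of $u$ is then a split epimorphism and a monomorphism.

Let $M$ be weakly protomodular. The action $M\times K\times M\to T_1$ is
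equivariant, and its image contains $K$. By Lemma~\ref{lem test}, it lies
in $\cE$. So does its pullback along $x\mapsto(1,x,1)$, which is the
projection
\[
\{(g,a,x,b,h)\mid ga=1,\ axb=1,\ bh=1\}\to M
\]
onto $x$. As in~\cite{GM}, these equations give $a$ and $b$ an inverse on
each side, so that $x$ has inverse $ba$. Thus the projection factors
through $u$.

Let $M$ be a Mal'tsev object. The morphism $M^5+M^5\to Q$ induced by
$\lambda$ and $\mu$ is equivariant for the action on the first and last
coordinates. By Lemma~\ref{lem test}, it lies in $\cE$. We pull it back
along
\begin{equation}\label{tau}
\tau(x)=(1,x,1;1,x,1).
\end{equation}
The pullbacks of $\lambda$ and of $\mu$ are both
$\{(x,w)\mid xw=1=wx\}=U(M)$. So we find a morphism $U(M)+U(M)\to M$ in
$\cE$ which factors through $u$.
\end{proof}

\begin{theorem}\label{thm regular}
Every regular extensive category recognises groups.
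\end{theorem}
\begin{proof}
By Proposition~\ref{prop factorisation} applied to the (regular
epimorphism, monomorphism) factorisation, the monomorphism $u$ is a
regular epimorphism.
\end{proof}

This applies to all pretoposes, hence to all elementary toposes and to
compact Hausdorff spaces. It also applies to Stone spaces.

\subsection{Cocommutative bialgebras}
Let $\Coalg_k$ be the finitely complete category of cocommutative
coalgebras over a field $k$. Its monoids are the cocommutative bialgebras
and its groups are the cocommutative Hopf algebras. We use two classical
facts.
\begin{enumerate}
\item A cocommutative coalgebra is the direct sum of its irreducible
components. Each component contains exactly one simple subcoalgebra, which
is the dual $L^*$ of a finite field extension $L$ of $k$. A morphism sends
components into components, and simple subcoalgebras onto simple
subcoalgebras~\cite[Section~8.0]{Sweedler}.
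\item A linear map from a coalgebra to an algebra is convolution
invertible if its restriction to the coradical is
\cite[Lemma~14]{Takeuchi}, \cite[Lemma~5.2.10]{Montgomery}.
\end{enumerate}

\begin{theorem}\label{thm Hopf}
Over any field, a cocommutative bialgebra $H$ is a Hopf algebra if and
only if it is a protomodular object, if and only if it is a weakly
protomodular object, if and only if it is a Mal'tsev object in the
category of cocommutative bialgebras.
\end{theorem}
\begin{proof}
By~(1), $\Coalg_k$ is the free coproduct completion of the category of
irreducible coalgebras, so it is extensive. It has a factorisation system
in which $\cE$ consists of the morphisms that are surjective on
components, and $\cM$ of the inclusions of sums of components, up to
isomorphism.

To see that $\cE$ is pullback-stable, take $e\colon C\to D$ in $\cE$, a
morphism $D'\to D$ and a simple subcoalgebra $L_1^*\subseteq D'$. Its
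image is a simple subcoalgebra $L_0^*\subseteq D$, which is also the image
of some simple $L_2^*\subseteq C$. Let $L$ be a field which is a quotient
of $L_1\otimes_{L_0}L_2$. We obtain a morphism $L^*\to C\times_DD'$ whose
image lies over $L_1^*$, as required.

Suppose that $H$ is weakly protomodular or Mal'tsev. By
Proposition~\ref{prop factorisation}, each simple $L_0^*\subseteq H$ is
the image under $u$ of a simple $L^*\subseteq U(H)$. The inclusion
$j\colon L_0^*\to H$ is an element of the convolution algebra
$\Hom_k(L_0^*,H)=L_0\otimes H$. Its image in $L\otimes H$ is the
restriction of $u$ to $L^*$, which is invertible by the definition of
$U(H)$. An $L_0$-linear retraction $L\to L_0$ induces a retraction
$L\otimes H\to L_0\otimes H$ of $(L_0\otimes H)$-bimodules, and this sends
the inverse to an inverse of $j$. The coradical is the direct sum of the
simple subcoalgebras, so by~(2) the identity of $H$ is convolution
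invertible. That is, $H$ has an antipode.
\end{proof}

\section{Topological monoids}\label{sec Top}
The category $\Top$ of topological spaces is extensive but not regular.
Here the existence of inverses does not settle the matter, since inversion
may be discontinuous. The Sorgenfrey line is such an example; it is used
in~\cite{CR} to show that paratopological groups do not form a
protomodular category. Being a group as an abstract monoid, it satisfies
the analogues of conditions (v) and (vi) of Theorem~\ref{thm variety}. The
other four conditions do remain equivalent.

\begin{theorem}\label{thm Top}
A topological monoid $M$ is a topological group if and only if it is a
protomodular object, if and only if it is a weakly protomodular object, if
and only if it is a Mal'tsev object of $\Mon(\Top)$.
\end{theorem}
\begin{proof}
Let $M$ be weakly protomodular or Mal'tsev. Surjections and embeddings
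form a pullback-stable factorisation system, so $u$ is surjective by
Proposition~\ref{prop factorisation}. Thus $M$ is a group, and its
translations are homeomorphisms. We must prove that inversion is
continuous.

Suppose that $M$ is weakly protomodular, and take $Z=M$. The subobject
$M\times U(M)\times M$ of $T_1$ is invariant. It contains $K$, because
$x^{-1}=ba$ depends continuously on $(a,x,b)\in K$. By
Lemma~\ref{lem test}, $u$ is a homeomorphism.

Suppose that $M$ is a Mal'tsev object. Let $Z$ be the set $M$, with the
topology in which $1$ keeps its neighbourhoods and all other points are
isolated. We are going to refine the topology of $Q$. The letter $V$
always denotes an open neighbourhood of $1$ in $M$. For
$p=(a,1,b;c,y,d)\in Q$, let $B_V(p)$ be the set of those
$p'=(a',x',b';c',y',d')\in Q$ for which
\begin{equation}\label{box}
a'\in Va,\qquad c'\in Vc,\qquad b'\in bV,\qquad d'\in dV
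\end{equation}
and at least one of the following conditions holds:
\begin{itemize}
\item[(L)] $a'\in Va_0$ and $c'\in Va_0x'a_0^{-1}c_0$ for some
$a_0\in Va$ and $c_0\in Vc$;
\item[(R)] $b'\in b_0V$ and $d'\in d_0b_0^{-1}x'b_0V$ for some
$b_0\in bV$ and $d_0\in dV$.
\end{itemize}
Note that $p\in B_V(p)$. Call a subset $O\subseteq Q$ open in $S$ if each
$p\in O$ has a neighbourhood $W$ in $Q$ such that $W\subseteq O$ when the
$Z$-coordinate of $p$ is not $1$, and $W\cap B_V(p)\subseteq O$ for some
$V$ when it is $1$. This defines a space $S$ and a continuous bijection
$S\to Q$.

\emph{The sets $B_V(p)$ are open in $S$.} Let $p'\in B_V(p)$. If
$x'\neq1$, then $x'$ is isolated, and for fixed $x'$ all the conditions
above are open. If $x'=1$, choose $V'\subseteq V$ such that
$V'a'\subseteq Va$, $V'c'\subseteq Vc$, $b'V'\subseteq bV$ and
$d'V'\subseteq dV$. Then $B_{V'}(p')\subseteq B_V(p)$.

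Consequently, a continuous map into $Q$ is continuous into $S$ provided
that, at each point sent to a $p$ with $Z$-coordinate $1$, the inverse
images of the $B_V(p)$ are neighbourhoods.

\emph{The maps $\lambda$ and $\mu$ are continuous into $S$.} Let
$p=\lambda(a,1,w,y,d)$, so that $c=aw$. For $(a',x',w',y',d')$ close
enough to $(a,1,w,y,d)$, its image satisfies~\eqref{box} and
$a'w'\in Vc$. Then (L) holds with $a_0=a'$ and $c_0=a'w'$. For $\mu$ we
use (R) in the same way, with $b_0=b'$ and $d_0=w'b'$.

\emph{The action is continuous on $S$.} Given $g$, $h\in M$ and $V$,
choose $V_1$ with $V_1V_1\subseteq V$ and put
$V'=g^{-1}V_1g\cap hV_1h^{-1}$. Then $V_1gV'\subseteq Vg$ and
$V'hV_1\subseteq hV$. It follows that
\[
(V_1g)\,B_{V'}(p)\,(hV_1)\subseteq B_V(gph),
\]
where the witnesses $a_0$, $c_0$ are replaced by $ga_0$, $gc_0$, and
$b_0$, $d_0$ by $b_0h$, $d_0h$.

By Lemma~\ref{lem test}, $S\to Q$ is a homeomorphism. So the map
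$\tau\colon Z\to Q$ of~\eqref{tau} is continuous into $S$. Given $V$, we
thus have $\tau(x)\in B_V(\tau(1))$ for all $x$ in some neighbourhood of
$1$ in $M$. If (L) holds for $\tau(x)$, then $a_0$, $a_0^{-1}$ and $c_0$
lie in $V$, and $va_0xa_0^{-1}c_0=1$ for some $v\in V$. Hence
$x^{-1}=a_0^{-1}c_0va_0\in V^4$. If (R) holds, then likewise
$x^{-1}=b_0vd_0b_0^{-1}\in V^4$. So inversion is continuous at $1$, and by
translation it is continuous everywhere.
\end{proof}

\section{A regular category which does not recognise groups}
\label{sec counter}
In this final section we show that extensivity cannot be omitted from
Theorem~\ref{thm regular}. The idea is to choose a category with so few
internal monoids that no point can witness the absence of inverses. The
classification we need is modelled on Bergman's description of the
representable endofunctors of $\Mon$~\cite[Section~10.6]{Bergman}. Its
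proof uses a pumping argument for word equations, in the spirit
of~\cite{KMP}.

\subsection{Definable sets of words}
Let $F$ be the free monoid on a countably infinite set of letters. A
subset of $F^n$ is \defn{definable} if it is a coordinate projection of
the solution set in $F^k$ of finitely many equations between words in $k$
unknowns, without constants. Let $\D$ be the category of definable sets
and maps with a definable graph.

Definable sets include the diagonals, and they are closed under products,
intersections and projections. Hence $\D$ has finite limits and images,
both computed as in $\Set$. A surjection in $\D$ is the coequaliser of its
kernel pair, since the induced maps have definable graphs. So $\D$ is a
regular category, whose monomorphisms are the injections and whose
isomorphisms are the bijections.

We call the endomorphisms of $F$ \defn{substitutions}. They preserve
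definable sets, so they commute with the morphisms of $\D$. In particular,
each morphism $F^n\to F$ is given by a word in $n$ variables, as we see by
evaluating it at $n$ distinct letters.

Let $X$ be a finite set whose elements carry a sign. We write $\Lambda(X)$
for the monoid in $\D$ given by $F^X$ with
\[
(\xi\eta)_x=\xi_x\eta_x\quad\text{for $x$ positive},\qquad
(\xi\eta)_x=\eta_x\xi_x\quad\text{for $x$ negative}.
\]

\begin{lemma}\label{lem coordinates}
Each coordinate of a morphism of monoids $\Lambda(X)\to\Lambda(Y)$ in $\D$
is either constant with value $1$, or the projection onto a coordinate of
the same sign.
\end{lemma}
\begin{proof}
A positive coordinate is a word $w$ such that $w(\xi\eta)=w(\xi)w(\eta)$.
Let all $\xi_x$ and $\eta_x$ be distinct letters. On the right hand side,
the letters of $\xi$ precede those of $\eta$. The left hand side is a
product of factors $\xi_x\eta_x$ with $x$ positive and $\eta_x\xi_x$ with
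$x$ negative. So $w$ is empty or a single positive variable. The negative
case is symmetric.
\end{proof}

\begin{proposition}\label{prop classification}
Every monoid $(A,*)$ in $\D$ is isomorphic to some $\Lambda(X)$.
\end{proposition}
\begin{proof}
Let $A\subseteq F^n$. Substitutions act on $A$ by monoid endomorphisms.
The unit is fixed by all of them, so it is $(1,\dots,1)$.

\emph{Step 1: blocks.} Fix $a\in A$, and choose pairwise disjoint copies
$\Sigma_1,\Sigma_2,\dots$ of the finite set of letters occurring in $a$.
We write $v^{(i)}$ for the copy in $\Sigma_i$ of a word or tuple $v$, and
we put
\[
a^{[r,s]}=a^{(r)}*a^{(r+1)}*\dots*a^{(s)} .
\]
This tuple only involves letters from $\Sigma_r,\dots,\Sigma_s$. Erasing
the letters outside $\Sigma_i$ leaves $a^{(i)}$. For $i<j$, erasing those
outside $\Sigma_i\cup\Sigma_j$ leaves $a^{(i)}*a^{(j)}$, which is a
renaming of $a^{(1)}*a^{(2)}$.

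Now fix a coordinate. The positions in that coordinate of $a^{[r,s]}$ are
copies $p^{(i)}$ of the positions $p$ in that coordinate of $a$. We have
$p^{(i)}<q^{(i)}$ exactly when $p<q$. For $i<j$, the relative order of
$p^{(i)}$ and $q^{(j)}$ depends on $p$ and $q$ only.

Call $p$ \emph{positive} if $p^{(1)}<p^{(2)}$, and \emph{negative}
otherwise. Call $p<q$ \emph{positively tied} if $q^{(1)}<p^{(2)}$. In this
case $p^{(1)}<q^{(1)}<p^{(2)}<q^{(2)}$, so both are positive. The relation
is transitive: if $p<q$ and $q<q'$ are positively tied, then
$q'^{(1)}<q^{(2)}<p^{(3)}$. Symmetrically, $p<q$ are \emph{negatively
tied} if $q^{(2)}<p^{(1)}$; this relation is transitive and makes both
positions negative. If $p<q$ are not tied in either way, then every copy
of $p$ precedes every copy of $q$.

We cut the coordinate of $a$ between any two consecutive positions which
are not tied. This writes it as a product $v_1\cdots v_t$ of non-empty
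\emph{blocks}, each with a sign. By the above, the same coordinate of
$a^{[r,s]}$ is obtained by the replacements
\begin{equation}\label{blocks}
v\mapsto v^{(r)}v^{(r+1)}\cdots v^{(s)}\quad(v\text{ positive}),\qquad
v\mapsto v^{(s)}v^{(s-1)}\cdots v^{(r)}\quad(v\text{ negative}).
\end{equation}
Let $X(a)$ be the signed set of pairs (word, sign) which occur as a block
in some coordinate of $a$. Let $\bar a\colon F^{X(a)}\to F^n$ send $\xi$
to the tuple obtained from $a$ by replacing each block $x$ with $\xi_x$.
This map is definable. Its image contains $a$ and is closed under
substitutions.

\emph{Step 2: $\bar a$ is a morphism of monoids $\Lambda(X(a))\to A$.}
Suppose that the graph of $*$ is defined by a system in $k$ unknowns, and
put $\ell=2k+3$. Choose a solution of this system which extends the triple
\[
\bigl(a^{[1,\ell]},\ a^{[\ell+1,2\ell]},\ a^{[1,2\ell]}\bigr).
\]
At most $2k$ letters occur as the first or last letter of one of its $k$
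words. So there are indices $1<i<\ell$ and $\ell+1<j<2\ell$ such that the
solution lies in the submonoid $F'\subseteq F$ of words which neither
begin nor end with a letter of $\Sigma_i\cup\Sigma_j$.

Given $\xi$, $\eta\in F^{X(a)}$, define $\theta\colon F'\to F$ as follows.
In a word of $F'$, each maximal non-empty factor $v^{(i)}$ with letters in
$\Sigma_i$ is followed by some letter. Replace this factor by
$\xi_{(v,+)}$ if that letter is in $\Sigma_{i+1}$ and $(v,+)\in X(a)$.
Replace it by $\xi_{(v,-)}$ if that letter is in $\Sigma_{i-1}$ and
$(v,-)\in X(a)$. At the same time, treat $\Sigma_j$ in the same way, using
$\eta$. Erase everything else.

In a product of words of $F'$, each such maximal factor lies inside one of
the words, together with the letter that follows it. So $\theta$ is a
homomorphism, and it sends our solution to a solution.
By~\eqref{blocks}, it sends the triple above to
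$(\bar a(\xi),\bar a(\eta),\bar a(\xi\eta))$. Hence $\bar a$ takes its
values in $A$ and preserves the multiplication. It clearly preserves the
unit.

\emph{Step 3: $\bar a$ is injective and $|X(a)|\leq n$.} Suppose that
$\bar a(\xi)=\bar a(\xi')$. Let $\zeta$ be the constant tuple whose value
is a letter $\#$ not occurring in $\xi$ or $\xi'$. By Step~2,
$\bar a(\zeta\xi\zeta)=\bar a(\zeta\xi'\zeta)$. Each block $x$ has now
been replaced by $\#\xi_x\#$ on one side and by $\#\xi'_x\#$ on the other,
so $\xi=\xi'$. Restricted to words in a single letter, $\bar a$ is an
injective additive map $\N^{X(a)}\to\N^n$. Therefore $|X(a)|\leq n$.

\emph{Step 4: if $|X(a)|$ is maximal, then $\bar a$ is onto $A$.} Let
$b\in A$. Choose a tuple $\gamma\in F^{X(a)}$ of distinct letters not
occurring in $b$, and put $c=\bar a(\gamma)*b$. The image of $\bar c$
contains $c$ and is closed under substitutions. Erasing the letters of
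$\gamma$, we see that it contains $b$. Erasing those of $b$ and
substituting for $\gamma$, we see that it contains the image of $\bar a$.
So there is an injective morphism
\[
\bar c^{-1}\bar a\colon\Lambda(X(a))\to\Lambda(X(c))
\]
of monoids in $\D$. By Lemma~\ref{lem coordinates} and injectivity, each
projection of $\Lambda(X(a))$ occurs amongst its coordinates. Since
$|X(c)|\leq|X(a)|$, this morphism merely permutes coordinates. Thus
$\bar a$ and $\bar c$ have the same image, which contains $b$.
\end{proof}

\begin{theorem}\label{thm counter}
In the regular category $\D$, every internal monoid is a protomodular
object, hence also a Mal'tsev object, of $\Mon(\D)$. Yet the only internal
group is the trivial one, and the monoid $F$ is not a group. So $\D$ does
not recognise groups.
\end{theorem}
\begin{proof}
It is clear that $\Lambda(X)$ is a group only when $X$ is empty. It
remains to show that all points in $\Mon(\D)$ are strong, since they are
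then all stably strong.

By Proposition~\ref{prop classification}, we may consider a point
$f\colon\Lambda(X)\to\Lambda(Y)$ with section $s$, and a monomorphism
$m\colon\Lambda(X')\to\Lambda(X)$ containing $\ker(f)$ and $s$. We apply
Lemma~\ref{lem coordinates} to $f$ and $m$. Since $f$ is surjective, we
may view $Y$ as a subset of $X$ and $f$ as restriction to $Y$. Since $m$
is injective, each projection of $\Lambda(X')$ occurs amongst its
coordinates. So $m$ is bijective unless one of its coordinates is
constant, or two of them coincide.

For $x\in X\setminus Y$, the tuple with a letter at $x$ and $1$ elsewhere
is in the kernel of~$f$, hence in the image of $m$. So the coordinate $x$
of $m$ is not constant and differs from all the others. The image of $m$
also contains the value of $s$ at a tuple of distinct letters. So the
coordinates of $m$ indexed by $Y$ are non-constant and pairwise distinct.
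Therefore $m$ is an isomorphism.
\end{proof}

\begin{remark}
Lemma~\ref{lem coordinates} and Proposition~\ref{prop classification} show
that $\Mon(\D)$ is equivalent to the dual of the category of pairs of
finite pointed sets. The pair corresponding to $\Lambda(X)$ consists of
the positive and the negative part of $X$, each with a base point
adjoined. In agreement with Proposition~\ref{prop commutative}, none of
the non-trivial monoids in $\D$ is commutative.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ARV}
J.~Ad\'amek, J.~Rosick\'y and E.~M. Vitale, \emph{Algebraic theories},
Cambridge Tracts in Math., vol.~184, Cambridge Univ. Press, 2011.

\bibitem{Bergman}
G.~M. Bergman, \emph{An invitation to general algebra and universal
constructions}, second ed., Universitext, Springer, 2015.

\bibitem{CLW}
A.~Carboni, S.~Lack and R.~F.~C. Walters, \emph{Introduction to extensive
and distributive categories}, J.~Pure Appl. Algebra \textbf{84} (1993),
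145--158.

\bibitem{CMM}
M.~M. Clementino, N.~Martins-Ferreira and A.~Montoli, \emph{On the
categorical behaviour of preordered groups}, J.~Pure Appl. Algebra
\textbf{223} (2019), 4226--4245.

\bibitem{CM}
M.~M. Clementino and A.~Montoli, \emph{On the categorical behaviour of
$V$-groups}, J.~Pure Appl. Algebra \textbf{225} (2021), arXiv:2005.07738.

\bibitem{CR}
M.~M. Clementino and D.~Rodelo, \emph{How protomodular is your favourite
category?}, preprint arXiv:2610.09739, 2026.

\bibitem{GM}
X.~Garc\'ia-Mart\'inez, \emph{A new characterisation of groups amongst
monoids}, Appl. Categ. Structures \textbf{25} (2017), 659--661.

\bibitem{GMRV}
X.~Garc\'ia-Mart\'inez, A.~Montoli, D.~Rodelo and T.~Van~der Linden,
\emph{A comparison between weakly protomodular and protomodular objects in
unital categories}, arXiv:2409.19076.

\bibitem{GV}
X.~Garc\'ia-Mart\'inez and T.~Van~der Linden, \emph{A note on split
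extensions of bialgebras}, Forum Math. \textbf{30} (2018), 1089--1095,
arXiv:1701.00665.

\bibitem{KMP}
J.~Karhum\"aki, F.~Mignosi and W.~Plandowski, \emph{The expressibility of
languages and relations by word equations}, J.~ACM \textbf{47} (2000),
483--505.

\bibitem{Montgomery}
S.~Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS
Regional Conf. Ser. in Math., vol.~82, Amer. Math. Soc., 1993.

\bibitem{MRV}
A.~Montoli, D.~Rodelo and T.~Van~der Linden, \emph{Two characterisations
of groups amongst monoids}, J.~Pure Appl. Algebra \textbf{222} (2018),
747--777.

\bibitem{Sweedler}
M.~E. Sweedler, \emph{Hopf algebras}, Benjamin, New York, 1969.

\bibitem{Takeuchi}
M.~Takeuchi, \emph{Free Hopf algebras generated by coalgebras}, J.~Math.
Soc. Japan \textbf{23} (1971), 561--582.

\end{thebibliography}

\end{document}
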